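\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cV}{{\cal V}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cP}{{\cal P}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Renormalization of stochastic differential equations with multiplicative noise\\ to all loop orders and beyond perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the effective potential method for stochastic differential equations with multiplicative Gaussian noise beyond its known one-loop form. For a single equation with arbitrary drift and noise coupling, we derive the potential to all loop orders and give its two-loop term explicitly. When the noise spectrum grows linearly with frequency, we show that all divergences are removed by a closed pair of renormalization group equations with no higher-loop corrections. For square-root noise and confining polynomial kinetics, we then prove that the renormalized potential exists nonperturbatively, at every noise amplitude, and is invariant under the same flow. As an application, we obtain the exact running of the rates of a simplified Gray-Scott reaction, which corrects the published one-loop running in both magnitude and sign.
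\end{abstract}

\maketitle

\section{Introduction}

Stochastic differential equations (SDEs) describe populations in fluctuating environments, growing surfaces, and chemical reactions driven by noisy light. In such systems one often wants to know how likely a long time average is to take a given value, and how fast fluctuations change the rates seen at a given temporal resolution. The effective potential addresses both questions. It controls the probability of time averages, and its ultraviolet (UV) divergences determine the renormalization group (RG) equations.

The one-loop potential for additive noise was obtained in Ref.~\cite{HMPV}. Related constructions treat several species with internal noise~\cite{HZ} or use auxiliary fields~\cite{CD}. Gagnon, Hochberg and P\'erez-Mercader~\cite{GHP} derived the one-loop potential for multiplicative colored noise and used it to compute a running reaction rate. Theirs is the closest work to ours. It leaves open whether the renormalization survives at higher orders, and whether a potential exists outside perturbation theory.

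Two other lines of work bear on these questions. The first concerns singular stochastic equations. Normal ordering renormalizes two-dimensional scalar field theories~\cite{Coleman} and their stochastic dynamics~\cite{DPD,MW}, and much rougher or long-range correlated noises can now be handled~\cite{Hairer,Hairer2,GT}. Convergence of trajectories over a finite time, however, does not control the effective potential, which depends on events whose probability is exponentially small in the observation time. The second is large deviation theory. Time averages are well understood for Markov processes~\cite{DV,Touchette} and for processes satisfying strong mixing hypotheses~\cite{CK}, and there are weak-noise results for fractional or asymptotically rough noise~\cite{BS,BC}. We know of no result on the effective potential of a nonlinear SDE whose noise has finite amplitude, has power-law memory, and requires renormalization.

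This paper has three main results. The first is an expression for the effective potential at all loop orders, with the two-loop term in Eq.~(\ref{V2}). The second is that the RG equations~(\ref{RG}) make every order finite, for arbitrary drift and noise coupling. The third is a proof that, for a class of chemical models, the renormalized potential exists at any noise amplitude and obeys the same RG equations.

We begin in Sect.~\ref{sec:one} by showing that renormalizing the rates alone fails already at one loop. The general results are derived in Sect.~\ref{sec:gen} and applied to toy models in Sect.~\ref{sec:toy}. The two-loop algebra and the nonperturbative proof are in the appendices.

\section{One-loop RG and multiplicative noise}
\label{sec:one}

Consider the Stratonovich equation:
\begin{equation}
\dot\phi=-F(\phi)+G(\phi)\eta(t), \label{SDE}
\end{equation}
where $\eta$ is a centered stationary Gaussian noise with spectrum $A\hat g(\omega)$ and $\hat g(0)=1$. With primes denoting $\phi$ derivatives, the potential of Ref.~\cite{GHP} is, up to a constant:
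\begin{equation}
\cV(\varphi)=\frac12\Big(\frac FG\Big)^2+\frac A2\int\frac{d\omega}{2\pi}\ln\Big[1+\frac{\mu\,\hat g(\omega)}{\omega^2+m^2}\Big],\qquad m=G\Big(\frac FG\Big)',\quad \mu=GF\Big(\frac FG\Big)''. \label{old}
\end{equation}
The example studied there has $F=r\phi-\lambda\phi^2$, $G=\phi^{1/2}$ and:
\begin{equation}
\hat g(\omega)=1+|\omega|/\omega_0 . \label{noise}
\end{equation}
Throughout, we regulate the noise with a cutoff $\Lambda$ and introduce an arbitrary time scale $T$:
\begin{equation}
\hat g_\Lambda=1+(\hat g-1)e^{-|\omega|/\Lambda},\qquad c=\frac{A}{\pi\omega_0}\ln(\Lambda T).
\end{equation}
The divergent part of Eq.~(\ref{old}) is $c\mu/2$, and in the example $\mu=-\frac14(r-\lambda\varphi)(r+3\lambda\varphi)$.

Let us try to cancel it by shifting $r$, $\lambda$ and $\varphi$ in the classical term $\frac12\varphi(r-\lambda\varphi)^2$. The coefficients of $\varphi^3$, $\varphi^2$ and $\varphi$ require:
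\begin{equation}
\delta\lambda=0,\qquad \delta r=\tfrac32\lambda\,\delta\varphi+\tfrac38\lambda c,\qquad \delta r=2\lambda\,\delta\varphi+\tfrac14\lambda c .
\end{equation}
There is no solution with $\delta\varphi=0$. The unique solution is $\delta\varphi=c/4$, $\delta r=3\lambda c/4$, and it cancels the constant term as well. Holding the bare rate $r+\delta r$ fixed gives $T\,dr/dT=-3\lambda A/(4\pi\omega_0)$. Reference~\cite{GHP} reports $+3\lambda A/(8\pi\omega_0)$ instead. Its evaluation of $\mu$ omits the term $-r(r-\lambda\varphi)/4$, which hides the need for $\delta\varphi$, and its counterterm enters with the opposite sign.

A shift of $\varphi$ changes the function $G$. A general treatment must therefore let the noise coupling run together with the drift.

\section{Effective potential methods beyond one loop}
\label{sec:gen}

We define the potential as the Legendre transform of the generating function for a constant source:
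\begin{equation}
W(J)=\lim_{\cT\to\infty}\frac A\cT\ln\Big\langle\exp\Big(\frac JA\int_0^\cT\phi\,dt\Big)\Big\rangle,\qquad \cV(\varphi)=\sup_J\,[J\varphi-W(J)]. \label{def}
\end{equation}
In the loop expansion $\cV=\sum_lA^l\cV_l$, the transform is taken order by order about a static classical field, as in Refs.~\cite{HMPV,GHP}. We assume that $F$ and $G$ are smooth near $\varphi$, with $G(\varphi)\ne0$. The spectrum may be any positive, even, Lipschitz function with $\hat g(0)=1$ and $\hat g=|\omega|/\omega_0+O(|\omega|^{1-\delta})$ at large frequency, for some $\delta>0$. The case $\omega_0=\infty$ includes white noise.

The Lamperti variable $x=\int d\phi/G$ makes the noise additive:
\begin{equation}
\dot x=-f(x)+\eta,\qquad \phi=\Phi(x),\qquad f=F/G . \label{x}
\end{equation}
We write $f_k$ and $\Phi_k$ for the $k$th derivatives with respect to $x$, so that $\partial_x=G\partial_\phi$ and $\Phi_1=G$. The source now couples to the composite operator $\Phi(x)$. With a response field $p$ integrated along the imaginary direction~\cite{MSR}, the average in Eq.~(\ref{def}) is $\int{\cal D}x\,{\cal D}p\,e^{-S/A}$, where:
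\begin{equation}
S=\int dt\,\Big[p\,(\dot x+f(x))-\tfrac12\,p\,(g*p)-J\Phi(x)-\tfrac A2f_1(x)\Big].
\end{equation}
The last term is the causal Jacobian. The static saddle point satisfies $p=f$ and $ff_1=J\Phi_1$. At this point we set:
\begin{equation}
m=f_1,\qquad u_k=f\,(f_k-m\Phi_k/\Phi_1),\qquad \mu=u_2,\qquad D(\omega)=\omega^2+m^2+\mu\hat g(\omega).
\end{equation}
These $m$ and $\mu$ agree with Eq.~(\ref{old}). We assume that the saddle is stable, meaning $D(\omega)>0$ for all real $\omega$. Inverting the quadratic part of $S$ gives the $xx$, $xp$ and $pp$ propagators, in units of $A$:
\begin{equation}
\hat\cC=\frac{\hat g}{D},\qquad \hat\cR=\frac{m+i\omega}{D},\qquad \hat\cP=-\frac\mu D . \label{prop}
\end{equation}
The vertices are $-u_k$, with $k\ge3$ legs $x$, and $-f_k$, with one leg $p$ and $k\ge2$ legs $x$. A line returning to its own vertex contributes one of:
\begin{equation}
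\cC_0=\int\frac{d\omega}{2\pi}\frac{\hat g}D,\qquad \cR_0=\int\frac{d\omega}{2\pi}\frac mD-\frac12,
\end{equation}
where the $-\frac12$ accounts for the Jacobian. To all orders we thus have:
\begin{equation}
-W(J)=\tfrac12f^2-J\Phi+A\cV_1-\sum_\Gamma A^{l(\Gamma)}\frac{I_\Gamma}{s_\Gamma},\qquad \cV_1=\frac12\int\frac{d\omega}{2\pi}\ln\frac{D}{\omega^2}-\frac m2 . \label{all}
\end{equation}
The sum is over connected vacuum graphs with $l\ge2$ loops and symmetry factor $s_\Gamma$. The amplitude $I_\Gamma$ is the product of vertices and lines, integrated over all vertex times but one. The Legendre transform gives $\cV=\frac12f^2+A\cV_1+A^2\cV_2+\dots$, evaluated at $\Phi(x)=\varphi$, with (see Appendix~\ref{app:two}):
\begin{align}
\cV_2={}&\frac{\cC_0^2}{8}\Big[u_4-2G'u_3+G'^2\mu+(f_2-G'm)^2\Big]+\frac{\cC_0\cR_0}{2}\,(f_3-G'f_2)\nonumber\\
&-\int dt\,\Big[\frac{u_3^2}{12}\,\cC^3+\frac{u_3f_2}{2}\,\cR\,\cC^2+\frac{f_2^2}{4}\,\cP\,\cC^2+\frac{f_2^2}{2}\,\cR(t)\cR(-t)\,\cC\Big]. \label{V2}
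\end{align}
Equations~(\ref{all}) and~(\ref{V2}) are our first main result.

We next locate all the divergences. Replace $\hat g$ by $\hat g_\Lambda$. The regulated $D$ is a convex combination of $D(\omega)$ and $\omega^2+D(0)$, so it exceeds a fixed multiple of $1+\omega^2$. Each propagator $\hat\Delta$ in Eq.~(\ref{prop}) therefore obeys, uniformly in $\Lambda$:
\begin{equation}
|\hat\Delta|\le\frac{\rm const}{1+|\omega|},\qquad |\partial_\omega\hat\Delta|\le\frac{\rm const}{1+\omega^2}. \label{symb}
\end{equation}
By dominated convergence and the Hausdorff-Young inequality, $(1+|t|)\Delta(t)$ converges in $L^q$ for $2\le q<\infty$ as $\Lambda\to\infty$. Hence $\Delta$ converges in $L^q$ for all $1\le q<\infty$.

Now take a connected graph in which no line returns to its own vertex. Each line $e$ belongs to a fraction $\theta_e>0$ of the spanning trees. The product $\prod_e|\Delta_e|$ is the geometric mean, over spanning trees, of $\prod_{e\in{\rm tree}}|\Delta_e|^{1/\theta_e}$. Integrals on a tree factorize, so H\"older's inequality gives:
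\begin{equation}
\int\prod_e|\Delta_e|\le\prod_e\|\Delta_e\|_{1/\theta_e}.
\end{equation}
Since $I_\Gamma$ is multilinear in the propagators, it converges. The factor $\cR_0$ is also finite. The only divergent quantities in Eq.~(\ref{all}) are thus $\cC_0=c/A+{\rm finite}$ and $\cV_1=c\mu/2A+{\rm finite}$.

As in Ref.~\cite{Coleman}, such divergences are removed by normal ordering, which here must be applied to both $f$ and $\Phi$. We choose the bare functions:
\begin{equation}
f_B=e^{-\frac c2\partial_x^2}f,\qquad \Phi_B=e^{-\frac c2\partial_x^2}\Phi, \label{bare}
\end{equation}
understood as power series in $A$. Summing over contractions among the $x$ legs of one vertex amounts to applying $\exp(\frac12A\cC_0\partial_x^2)$. The only effect of Eq.~(\ref{bare}) on Eq.~(\ref{all}) is therefore the replacement:
\begin{equation}
\cC_0\to\cC_0-c/A,\qquad \cV_1\to\cV_1-c\mu/2A . \label{sub}
\end{equation}
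Derivatives with respect to $m$ and $\mu$ preserve the bounds~(\ref{symb}) and the finiteness of the subtracted quantities. The $J$ derivatives entering the Legendre transform then converge too, so \emph{every $\cV_l$ has a finite limit as $\Lambda\to\infty$}.

The bare functions do not depend on $T$. Equation~(\ref{bare}) then gives $T\partial_Tf=af_2$ and $T\partial_T\Phi=a\Phi_2$ at fixed $x$, with $a=A/2\pi\omega_0$. At fixed $\phi$ we have $T\partial_Tx=-a\Phi_2/\Phi_1$, so $f$ changes at the rate $a(f_2-f_1\Phi_2/\Phi_1)$ and $G=\Phi_1$ at the rate $a(\Phi_3-\Phi_2^2/\Phi_1)$. In the original variables:
\begin{equation}
T\frac{\partial}{\partial T}\Big(\frac FG\Big)=\frac{A}{2\pi\omega_0}\,G^2\Big(\frac FG\Big)'',\qquad T\frac{\partial G}{\partial T}=\frac{A}{2\pi\omega_0}\,G^2G'' . \label{RG}
\end{equation}
These equations hold to all loop orders and are our second main result.

Three remarks are useful at this point. First, for $m>0$ our $\cV_1$ reproduces Eq.~(\ref{old}). For $m<0$ it contains an extra term $|m|$, because the causal Jacobian is $m/2$ per unit time for either sign of $m$. Second, the noise coupling runs unless it is affine in $\phi$, which explains the shift found in Sect.~\ref{sec:one}. Third, a loop expansion says nothing about strong noise, about switching between wells, or about fields for which $D(\omega)$ changes sign.

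Our third main result removes these last restrictions for a class of models. It is proved in Appendix~\ref{app:np}, without path integrals.

\medskip
\noindent\textbf{Theorem.} \emph{Let the noise be given by Eq.~(\ref{noise}), with any $A>0$ and $0<\omega_0<\infty$. Let $f$ be a polynomial of odd degree $n\ge3$ and $\Phi$ a quadratic polynomial, both with positive leading coefficient. Let $x$ solve $\dot x=-f_B(x)+\eta$ with cutoff $\Lambda\ge1$, starting from any given point at $t=-1$, and let $\phi=\Phi_B(x)$. Then:}

\emph{(i) For each real $J$, the limit $W_\Lambda(J)$ in Eq.~(\ref{def}) exists, is finite, and does not depend on the starting point. The convergence is uniform in $\Lambda$.}

\emph{(ii) $W_\Lambda(J)$ has a finite limit $W(J)$ as $\Lambda\to\infty$.}

\emph{(iii) The Legendre transform $\cV$ of $W$ is convex, nonnegative, and finite at least on a half-line. The cutoff potentials $\cV_\Lambda$ converge to it locally uniformly in the interior of $\{\cV<\infty\}$.}

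\emph{(iv) $\cV$ is unchanged when $T$ is varied and the model follows the flow~(\ref{RG}).}
\medskip

The G\"artner-Ellis theorem~\cite{DZ} now gives $\cV$ its probabilistic meaning, however $\cT$ and $\Lambda$ tend to infinity. The time average of $\phi$ falls in a closed set with probability at most $\exp[-\cT(\inf\cV+o(1))/A]$, where the infimum is over that set. The matching lower bound holds near every point at which a supporting line touches $\cV$ only once.

\section{Application of the exact RG equations to toy models}
\label{sec:toy}

We return to the reaction $2\phi+{\rm U}\to3\phi$ with removal, and include its reverse reaction with rate $\nu$:
\begin{equation}
\dot\phi=-r\phi+\lambda\phi^2-\nu\phi^3+\phi^{1/2}\eta . \label{toy}
\end{equation}
The model of Ref.~\cite{GHP} is the case $\nu=0$. In the variable $x$:
\begin{equation}
f=\frac r2x-\frac\lambda8x^3+\frac\nu{32}x^5,\qquad \Phi=\frac{x^2}4+b,
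\end{equation}
where we allow an offset $b$ in the concentration. Equation~(\ref{toy}) needs a prescription at $\phi=0$. We let $x$ pass through zero, so that $\phi^{1/2}$ means the signed root $x/2$. The loop expansion does not depend on this choice.

The flow~(\ref{RG}) closes on these four parameters:
\begin{equation}
T\frac{dr}{dT}=-\frac{3\lambda A}{4\pi\omega_0},\qquad T\frac{d\lambda}{dT}=-\frac{5\nu A}{2\pi\omega_0},\qquad T\frac{d\nu}{dT}=0,\qquad T\frac{db}{dT}=\frac{A}{4\pi\omega_0}.
\end{equation}
With $s=(A/2\pi\omega_0)\ln(T/T^*)$ and stars denoting values at a reference scale $T^*$, the solution is:
\begin{equation}
r=r^*-\tfrac32\lambda^*s+\tfrac{15}4\nu s^2,\qquad \lambda=\lambda^*-5\nu s,\qquad b=b^*+\tfrac12s . \label{run}
\end{equation}
For $\lambda>0$ the removal rate thus \emph{increases} toward short time scales. When $\nu>0$, or when $\nu=0$ and $\lambda<0$, the theorem applies and Eq.~(\ref{run}) is exact at every noise amplitude. The condition $\lambda A/r\omega_0<1$ of Ref.~\cite{GHP} is not needed. When $\nu=0$ and $\lambda>0$, trajectories can explode in finite time, and Eq.~(\ref{run}) is a statement about all orders of the loop expansion.

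The renormalized potential is also explicit. Measuring $\varphi$ from $b$, we have:
\begin{equation}
m=\tfrac12(r-3\lambda\varphi+5\nu\varphi^2),\qquad \mu=-\tfrac14(r-\lambda\varphi+\nu\varphi^2)(r+3\lambda\varphi-15\nu\varphi^2).
\end{equation}
Factor $D=(|\omega|+z_+)(|\omega|+z_-)$, where $z_++z_-=\mu/\omega_0$ and $z_+z_-=m^2+\mu$. The subtracted frequency integral then gives:
\begin{equation}
\cV=\tfrac12\varphi(r-\lambda\varphi+\nu\varphi^2)^2-\frac{Am}2+\frac A{2\pi}\sum_\pm z_\pm\big[1-\gamma_E-\ln(z_\pm T)\big]+A^2\cV_2+\dots,
\end{equation}
where $\gamma_E$ is Euler's constant and $\cV_2$ follows from Eqs.~(\ref{V2}) and~(\ref{sub}).

As a second example, a fluctuating removal rate corresponds to $G=\phi$, which does not run. For arbitrary mass-action kinetics $F=\sum_k\alpha_k\phi^k$, Eq.~(\ref{RG}) gives pure power laws to all loop orders:
\begin{equation}
\alpha_k(T)=\alpha_k(T^*)\,(T/T^*)^{(k-1)(k-2)A/2\pi\omega_0}.
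\end{equation}
First- and second-order rates are scale independent, while a constant feed and a third-order rate both run with exponent $A/\pi\omega_0$.

\section{Discussion and conclusion}

The effective potential of a single SDE with multiplicative noise can be renormalized at every loop order, provided the noise coupling runs along with the drift. The resulting flow is the heat equation in the Lamperti variable. For $G=\phi^{1/2}$ and any polynomial $F$ of degree at least two with $F(0)=0$ and positive leading coefficient, the same flow renormalizes the exact potential. This includes bistable kinetics and arbitrarily strong noise.

Some limitations remain. For general $F$ and $G$ our results concern formal power series in $A$. The theorem uses the particular spectrum~(\ref{noise}) and the signed root, and does not cover absorbing or reflecting boundaries. We have not shown that the loop series is asymptotic to the exact potential, which can be expected only where the static saddle dominates all other trajectories. Finally, several noises with noncommuting couplings admit no Lamperti variable, and different divergences occur in that setting~\cite{Hairer2}.

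\appendix

\section{Obtaining the two-loop effective potential}
\label{app:two}

The coefficient of $A^2$ in $-W$ has three parts. The quartic vertices give:
\begin{equation}
\tfrac18u_4\cC_0^2+\tfrac12f_3\cC_0\cR_0 . \label{eight}
\end{equation}
The cubic interaction is $u_3x^3/6+f_2\,px^2/2$, with $x$ and $p$ now denoting fluctuations. Joining two such vertices by three lines gives $6\cC^3$ for the pair $(x^3,x^3)$, $6\cR\cC^2$ for $(x^3,px^2)$, and $2\cP\cC^2+4\cR(t)\cR(-t)\cC$ for $(px^2,px^2)$. With the overall factor $-\frac12$, this is the second line of Eq.~(\ref{V2}). Joining them by one line gives:
\begin{equation}
-\frac{t_x^2+2mt_xt_p-\mu t_p^2}{2D(0)},\qquad t_x=\tfrac12u_3\cC_0+f_2\cR_0,\quad t_p=\tfrac12f_2\cC_0 . \label{dumb}
\end{equation}

At this order the Legendre transform adds $(\cV_1')^2/2\cV_0''$, where $\cV_0''=D(0)/G^2$. We have $\partial_m\cV_1=\cR_0$ and $\partial_\mu\cV_1=\cC_0/2$. Along the family of saddles, $\partial_xm=f_2$ and $\partial_x\mu=u_3+mf_2-G'D(0)$. The added term is therefore:
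\begin{equation}
\frac{\big[t_x+mt_p-\frac12G'\cC_0D(0)\big]^2}{2D(0)} .
\end{equation}
Its sum with Eq.~(\ref{dumb}) is $\frac12t_p^2-\frac12G'\cC_0(t_x+mt_p)+\frac18G'^2\cC_0^2D(0)$. Adding Eq.~(\ref{eight}) gives the first line of Eq.~(\ref{V2}).

The result can be checked in two ways. For white noise and $G=1$, put $U=f^2/2$ and $\Omega^2=U''$. Then $\cC=e^{-\Omega|t|}/2\Omega$, $\cR=(m+\Omega\,{\rm sgn}\,t)\,\cC$ and $\cP=-\mu\cC$, so that:
\begin{equation}
\cV_2=-\frac{f_3}{8\Omega}+\frac{U''''}{32\Omega^2}-\frac{(U''')^2}{144\Omega^4}.
\end{equation}
This is the order $A^2$ effective potential of a quantum particle in the potential $U-Af_1/2$ with $\hbar=A$, as the Fokker-Planck equation requires. For general $G$, the flow~(\ref{RG}) gives $T\partial_Tm=a(f_3-G'f_2)$, while $T\partial_T\mu$ is $a$ times the first square bracket in Eq.~(\ref{V2}). The resulting change of $A\cV_1$ cancels the explicit $T$ dependence of $A^2\cV_2$ introduced by Eq.~(\ref{sub}).

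\section{Obtaining the effective potential without perturbation theory}
\label{app:np}

We compare the average in Eq.~(\ref{def}), from above and below, with a power of an average over one finite block of time. The comparison is uniform in $\Lambda$, so the cutoff can then be removed on that block. Step 1 is the decomposition of Ref.~\cite{DPD}. Step 2 adapts the energy method of Ref.~\cite{MW} and the use of Gaussian isoperimetry in Ref.~\cite{FO}. Separating blocks by gaps follows the idea of Ref.~\cite{CK}.

Constants $C$ may change from line to line and never depend on $\Lambda\ge1$. Constants $c_*$ and $C_*$ are also independent of the parameter $\tau$ below.

\subsection{Separating the short time scales}

Fix $0<\tau\le\frac14$ and a smooth function $\chi$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Let $K(t)=\chi(t/\tau)$ for $t\ge0$ and $K(t)=0$ otherwise. Then $\dot K=\delta+K_1$, with $K_1$ smooth. Put $X=K*\eta$ and $Y=K_1*\eta$, so that $\dot X=\eta+Y$. By Eq.~(\ref{bare}), $v=x-X$ obeys:
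\begin{equation}
\dot v=-\sum_{k=0}^n\frac{f_k(v)}{k!}X_k-Y,\qquad X_k=e^{-\frac c2\partial_X^2}X^k, \label{v}
\end{equation}
and $\Phi_B(x)=\sum_k\Phi_k(v)X_k/k!$. At finite $\Lambda$ all these functions are continuous. With $\kappa=1/16n$ and suprema taken over $[-1,1]$, define:
\begin{equation}
M=1+\sup|Y|+\max_{k\le n}\,\sup_{s<t}\frac{|\int_s^tX_k|}{(t-s)^{1-\kappa}} .
\end{equation}

Realize all cutoffs on one probability space by filtering the colored part of the noise with $e^{-|\omega|/2\Lambda}$. Then $Y$ and the primitives of $X_k$ converge in the above norms as $\Lambda\to\infty$, in every moment, and $M$ has bounded moments. For $Y$ this holds because $K_1$ is smooth. For $X_k$, note that $\av{X^2}-c$ converges, so $X_k$ is a combination of Wick powers of $X$ with convergent coefficients. The cross spectra of $X$ at two cutoffs are bounded by $C/(1+|\omega|)$ and converge pointwise. The cross covariances therefore converge in every $L^q$ with $2\le q<\infty$. By Wick's theorem and H\"older's inequality, $\int_s^tX_k$ has mean square at most $C(t-s)^{2-\kappa}$, and its difference at two large cutoffs has mean square $o(1)(t-s)^{2-\kappa}$. Equivalence of moments for Gaussian polynomials and Kolmogorov's criterion give the claim.

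We use one standard fact about Young equations $dv=\sum_k\sigma_k(v)\,dZ_k$~\cite{FV}. If the $\sigma_k$ are smooth with compact support and the $Z_k$ are H\"older with exponent above $\frac12$, then $v$ and integrals of the form $\int\sigma(v)\,dZ_k$ are bounded and Lipschitz in H\"older norm on bounded sets of initial values and drivers. This applies to Eq.~(\ref{v}) once $v$ is known to be bounded.

\subsection{A bound independent of the initial condition}

Replace the noise by $\eta+h+H$. Here $H\ge0$ is a constant and $h$ has finite Cameron-Martin norm $\|h\|^2=\int|\hat h|^2/(A\hat g_\Lambda)\,d\omega/2\pi$. Put $u=K*h$. Since $|\hat K|\le C_*\min(\tau,1/|\omega|)$, the Sobolev norm of $u$ of order $\alpha\in[0,\frac12]$ is at most $C_*\tau^{1/2-\alpha}\|h\|$. Writing $\delta_du=u(\cdot+d)-u$, we get:
\begin{equation}
\|u\|_{n+1}\le C_*\tau^{1/(n+1)}\|h\|,\qquad \|\delta_du\|_2\le Cd^{1/2}\|h\|,\qquad |K_1*h|\le C\|h\| . \label{u}
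\end{equation}
The function $w=x-X-u$ obeys:
\begin{equation}
\dot w=-\sum_k\frac{f_k(w+u)}{k!}X_k-Y-K_1*h+H . \label{w}
\end{equation}
On an interval $I=[s,t]\subset[-1,1]$, define the finite quantities:
\begin{equation}
E=1+\|h\|+H^{1/n}+\|w\|_{L^{n+1}(I)},\qquad \Theta=E+\sup_{0<d\le1}d^{-1/2}\|\delta_dw\|_{L^1[s,t-d]} .
\end{equation}

Let $Q$ be a fixed polynomial of degree $j\le n$ in $(w,u)$, set to zero outside $I$. Then $\|Q\|_1\le CE^j$. Interpolation between $L^1$ and $L^{n+1}$ bounds $\delta_dw$ and $\delta_du$ in $L^{(n+1)/2}[s,t-d]$ by $CE\min(1,d^{1/2}\Theta)^{1/n}$. The two ends of $I$ contribute at most $CE^jd^{1/(n+1)}$ to $\|\delta_dQ\|_1$. H\"older's inequality thus gives, for $d\le1$:
\begin{equation}
\|\delta_dQ\|_1\le CE^j\Theta^{4\kappa}d^{2\kappa}.
\end{equation}
Taking differences of successive dyadic averages, we can write $Q=\sum_{l\ge0}Q_l$. Here $Q_l$ is constant on dyadic intervals of length $2^{-l}$, and $\|Q_l\|_1\le CE^j\Theta^{4\kappa}2^{-2\kappa l}$. Applying the definition of $M$ on each dyadic interval gives:
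\begin{equation}
\Big|\int Q_lX_k\Big|\le M2^{\kappa l}\|Q_l\|_1,\qquad \int dt'\,\Big|\int_{t'}^{t'+d}Q_lX_k\Big|\le2M2^{\kappa l}d^{1-\kappa}\|Q_l\|_1 .
\end{equation}
Both bounds are summable in $l$. The second, used in Eq.~(\ref{w}), gives $\Theta\le CME^n\Theta^{4\kappa}$ and hence $\Theta\le(CME^n)^2$. The first then gives:
\begin{equation}
\Big|\int_IQX_k\Big|\le CM^2E^{j+1/2}. \label{pair}
\end{equation}

Multiply Eq.~(\ref{w}) by $w$ and integrate over $I$. For the term $k=0$ we use $wf(w+u)\ge c_*w^{n+1}-C_*(1+u^{n+1})$. The terms $k\ge1$ have degree at most $n$, so by Eq.~(\ref{pair}) all remaining terms are bounded by $CM^2E^{n+1/2}+H\int_I|w|$. Given $\varepsilon>0$, we choose $\tau$ small in Eq.~(\ref{u}) and apply Young's inequality to obtain:
\begin{equation}
w(t)^2+c_*\int_s^tw^{n+1}\le w(s)^2+\beta^{n+1},\qquad \beta=\varepsilon\|h\|+C(H^{1/n}+M^4)\ge1 . \label{energy}
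\end{equation}

Consider a solution on $[-1,t_1]$ with $0\le t_1\le1$, and let $\gamma(s)=\int_s^{t_1}w^{n+1}$. As long as $c_*\gamma\ge2\beta^{n+1}$, Eq.~(\ref{energy}) gives $\dot\gamma\le-(c_*\gamma/2)^{(n+1)/2}$. The exponent exceeds one, so $\gamma(-\frac34)\le C_*\beta^{n+1}$ whatever the value of $w(-1)$. There is then a time in $[-\frac34,-\frac12]$ at which $|w|\le C_*\beta$. Using Eq.~(\ref{energy}) from that time on:
\begin{equation}
\sup_{[-1/2,\,t_1]}w^2+\int_{-1/2}^{t_1}w^{n+1}\le C_*\beta^{n+1}. \label{down}
\end{equation}

For integer $j$, let $B_j$ be the supremum of $|\int_j^t\Phi_B(x)|$ over $t\in[j,j+1]$ and over all values of $x(j-1)$. It depends only on the noise in $[j-1,j+1]$. Take $H=0$. Since $\Phi$ is quadratic, Eqs.~(\ref{u}), (\ref{pair}) and~(\ref{down}) give:
\begin{equation}
B_0(\eta+h)\le C_*\beta^2+CM^2(\beta+\|h\|)^{3/2}\le C_*\varepsilon^2\|h\|^2+CM^8 .
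\end{equation}
Borell's inequality~\cite{Borell} implies that a set of probability at least $\frac12$, enlarged by the ball $\|h\|\le\rho$, has probability at least $1-e^{-\rho^2/2}$. Apply it to $\{M\le M_0\}$, with $M_0$ large. The probability that $B_0>C_*\varepsilon^2\rho^2+C$ is then at most $e^{-\rho^2/2}$. As $\varepsilon$ is arbitrary:
\begin{equation}
\sup_\Lambda\,\av{e^{\theta B_0}}<\infty\quad\text{for every }\theta>0 . \label{expm}
\end{equation}
From now on $\tau$ is fixed.

\subsection{Decoupling distant times}

Write $\eta=\sqrt{A/2}\,\xi+\zeta$, where $\xi$ is unit white noise and $\zeta$ is independent of it, with spectrum $A(\hat g_\Lambda-\frac12)\ge A/2$. At $t\ne0$ the covariance of $\zeta$ is $(A/\pi\omega_0)\,{\rm Re}\,(\Lambda^{-1}+it)^{-2}$, of modulus at most $A/\pi\omega_0t^2$. Restrict $(\xi,\zeta)$ to intervals at mutual distance at least $\ell$. By Schur's test, its covariance lies between $1-\varepsilon$ and $1+\varepsilon$ times its block-diagonal part whenever $\varepsilon\ge4/\pi\omega_0\ell$.

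Under this covariance condition, with $\varepsilon<1$, Theorem~1 of Chen, Dafnis and Paouris~\cite{CDP} states that nonnegative functions $\Psi_i$ of the separate blocks satisfy:
\begin{equation}
\prod_i\|\Psi_i\|_{1-\varepsilon}\le\Big\langle\prod_i\Psi_i\Big\rangle\le\prod_i\|\Psi_i\|_{1+\varepsilon},\qquad \|\Psi\|_q=\av{\Psi^q}^{1/q}. \label{dec}
\end{equation}
It is stated there for Gaussian vectors, and extends to processes by martingale and monotone convergence.

Suppose next that each $\Psi_j\ge0$ depends on the noise in $[j-2,j+1]$. Split the integers into widely spaced residue classes, use H\"older's inequality between classes, and use Eq.~(\ref{dec}) within each. This gives, for a fixed $q_0$:
\begin{equation}
\Big\langle\prod_j\Psi_j\Big\rangle\le\prod_j\|\Psi_j\|_{q_0},\qquad\text{so that}\qquad \Big\langle\exp\Big(\theta\sum_{j\in{\cal S}}B_j\Big)\Big\rangle\le e^{C(\theta)|{\cal S}|} \label{sum}
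\end{equation}
for every finite set ${\cal S}$, by Eq.~(\ref{expm}).

\subsection{Forgetting the initial condition}

Let $N_j=\sqrt2\int_{j-1/2}^j\xi$. This standard normal variable is independent of $\eta^{(j)}=\eta-\sqrt A\,N_j1_{[j-1/2,j]}$. Build $X^{(j)}$ from $\eta^{(j)}$, and let $M^{(j)}$ be the corresponding norm $M$ on $[j-1,j]$. The difference $X-X^{(j)}$ is $N_j$ times a fixed Lipschitz function, so $M^{(j)}$ also converges and has bounded moments. Put $y_j=x(j)-X^{(j)}(j)$.

We claim that for every $R$ there are $R'\ge1$ and $C_R\ge1$ with the following property. Fix $\eta^{(j)}$ with $M^{(j)}\le R$, and fix any $x(j-1)$. Then, for every function $\Psi\ge0$, the average over $N_j$ alone obeys:
\begin{equation}
\av{1_{|N_j|\le R}\,\Psi(y_j)}_{N_j}\le C_R\int_{-R'}^{R'}\Psi\,dy,\qquad \av{\Psi(y_j)}_{N_j}\ge\frac1{C_R}\int_{-R'}^{R'}\Psi\,dy . \label{regen}
\end{equation}

To see this, note that $v=x-X^{(j)}$ solves Eq.~(\ref{v}) for the noise $\eta^{(j)}$, with an extra force $\sqrt AN_j$ on $[j-\frac12,j]$ that can be included in $Y$. For $N_j$ in a bounded range, Eq.~(\ref{down}) bounds $v$ on $[j-\frac12,j]$. Let $R'$ be this bound for $|N_j|\le R$. Differentiating the equation gives:
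\begin{equation}
\frac{dy_j}{dN_j}=\sqrt A\int_{j-1/2}^jds\,\exp\Big(-\int_s^j\partial_xf_B(x)\,dt\Big).
\end{equation}
The exponent is a sum of Young integrals. This derivative is therefore bounded above and away from zero on each bounded range of $N_j$, and a change of variables proves the first inequality.

For the second, it remains to show that a bounded range of $N_j$ covers $[-R',R']$. Take $\sqrt AN_j=(2R'+1)/\delta$ with $\delta$ small. Monotonicity in $N_j$ gives $v(j-\delta)\ge-R'$. Hence $v$ lies above the solution started from $-R'$ at time $j-\delta$. Rescale this last interval to unit length. The force becomes $2R'+1$, and all other drivers have H\"older norm at most $R\delta^{1-\kappa}$. By continuity of Young equations, the comparison solution tends uniformly to the straight line from $-R'$ to $R'+1$ as $\delta\to0$. Thus $y_j>R'$ for some $\delta$ depending only on $R$. Negative $N_j$ is treated in the same way, which proves Eq.~(\ref{regen}).

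\subsection{The long-time and continuum limits}

Put $\theta=J/A$ and ${\cal I}=\int_0^\cT\Phi_B(x)\,dt$. Choose $C_0\ge1$ as the constant in Eq.~(\ref{sum}) for the exponent $2|\theta|$. Given $0<\varepsilon<\frac12$, we choose $\ell$, $R$ and $L$ in that order, independently of $\Lambda$. In this step, $C$ is independent of these choices and of $\varepsilon$, and $\cT$ is large.

First take an integer $\ell\ge4/\pi\omega_0\varepsilon$. Call $j$ \emph{bad} if $M^{(j)}>R$ or $|N_j|>R$. The probability of this tends to zero as $R\to\infty$, uniformly in $\Lambda$. Apply Eq.~(\ref{sum}) to exponentials of the indicators of bad times and use Chebyshev's inequality. For large $R$, the probability of more than $\varepsilon\cT$ bad times in $[0,\cT]$ is below $e^{-8C_0\cT}$. By the Cauchy-Schwarz inequality, that event contributes at most $e^{-3C_0\cT}$ to $\av{e^{\theta{\cal I}}}$. We also require ${\rm Prob}(M^{(j)}\le R)\ge\frac12$, and that $R$ is not an atom of the limiting law of $M^{(j)}$.

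For a large integer $L$ and an offset $j_0\in\{0,\dots,L-1\}$, set $t_i=j_0+iL$. Let $x^y$ be the solution started at $t_i$ from $X^{(t_i)}(t_i)+y$, and define:
\begin{equation}
S_i(y)=\int_{t_i+1}^{t_{i+1}-\ell-2}\Phi_B(x^y)\,dt,\qquad U_i=1_{M^{(t_i)}\le R}\int_{-R'}^{R'}e^{\theta S_i(y)}\,dy .
\end{equation}
The $U_i$ have a common law and depend on none of the $N_{t_k}$. They are functions of the noise in the windows $[t_i-2,\,t_{i+1}-\ell-2]$, which are a distance $\ell$ apart. For all $y$ we have $|S_i(y)|\le{\cal B}_i$, the sum of the $B_j$ over the range of integration.

Equation~(\ref{sum}) and the Cauchy-Schwarz inequality give $\av{U^2}\le4R'^2e^{C_0L}$ and $\av U\ge\frac12e^{-C_0L}$. Put $z_\Lambda=L^{-1}\ln\av U$. For large $L$, both $|z_\Lambda|$ and $L^{-1}\ln\av{U^2}$ are at most $2C_0$. Convexity of $q\mapsto\ln\av{U^q}$ then yields:
\begin{equation}
e^{L(z_\Lambda-C\varepsilon)}\le\|U\|_{1-\varepsilon}\le\|U\|_{1+\varepsilon}\le e^{L(z_\Lambda+C\varepsilon)} . \label{conv}
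\end{equation}
We take $L$ so large that also $2C_R\le e^{\varepsilon L}$.

Let $S=\sum_iS_i(y_{t_i})$, summed over the $\cT/L+O(1)$ complete blocks in $[0,\cT]$. For any event ${\cal G}$, H\"older's inequality gives:
\begin{equation}
\av{1_{\cal G}e^{\theta{\cal I}}}\le\av{1_{\cal G}e^{\theta S}}^{1-\varepsilon}\av{e^{\theta S+\theta({\cal I}-S)/\varepsilon}}^{\varepsilon}\le\av{1_{\cal G}e^{\theta S}}^{1-\varepsilon}e^{C\varepsilon\cT}. \label{gap}
\end{equation}
The last step holds for large $L$ by Eq.~(\ref{sum}), because $|{\cal I}-S|$ is bounded by a sum of only $(\ell+3)\cT/L+O(L)$ of the $B_j$. The same inequality holds with ${\cal I}$ and $S$ exchanged.

\emph{Lower bound.} Average over the $N_{t_i}$ from last to first, using the second inequality in Eq.~(\ref{regen}). With Eqs.~(\ref{dec}) and~(\ref{conv}) this gives:
\begin{equation}
\av{e^{\theta S}}\ge\Big\langle\prod_iC_R^{-1}U_i\Big\rangle\ge e^{\cT(z_\Lambda-C\varepsilon)} .
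\end{equation}

\emph{Upper bound.} If there are at most $\varepsilon\cT$ bad times, then for some offset at most $\varepsilon\cT/L$ of the $t_i$ are bad. Let ${\cal G}$ be the latter event for a given offset. Then:
\begin{equation}
1_{\cal G}\,e^{\theta S}\le e^{3C_0\varepsilon\cT}\prod_i\Big[1_{t_i\text{ not bad}}\;e^{\theta S_i(y_{t_i})}+e^{|\theta|{\cal B}_i-3C_0L}\Big].
\end{equation}
Averaging over the $N_{t_i}$ from last to first bounds the first term in each bracket by $C_RU_i$. The second term does not depend on the $N_{t_k}$, and its $(1+\varepsilon)$-norm is at most $e^{-2C_0L}\le\av U$. Equations~(\ref{dec}) and~(\ref{conv}) give $\av{1_{\cal G}e^{\theta S}}\le e^{\cT(z_\Lambda+C\varepsilon)}$.

We now apply Eq.~(\ref{gap}) to both bounds. In the upper bound we sum over the $L$ offsets and add the contribution $e^{-3C_0\cT}$ found above. For all $\cT$ beyond a threshold independent of $\Lambda$ and of the starting point, the result is:
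\begin{equation}
\big|\cT^{-1}\ln\av{e^{\theta{\cal I}}}-z_\Lambda\big|\le C\varepsilon . \label{sand}
\end{equation}
Since $\varepsilon$ is arbitrary, this proves (i).

On a single block, Eq.~(\ref{energy}) bounds $v$ in terms of its initial value and finitely many translates of $M$. By Step 1, $S_i(y)$ therefore converges in probability as $\Lambda\to\infty$, and so does the indicator in $U_i$. Equation~(\ref{sum}) provides uniform integrability, so $z_\Lambda$ converges. By Eq.~(\ref{sand}), the upper and lower limits of $W_\Lambda(J)$ differ by at most $2AC\varepsilon$. This proves (ii).

\subsection{Properties of the limit}

The function $W$ is finite and convex with $W(0)=0$, so $\cV$ is convex and nonnegative. To show that $\cV$ is finite on a half-line, it suffices to show that $W(J)/J\to\infty$ as $J\to+\infty$.

Shifting the noise by a constant $H$ on $[-1,\cT]$ has relative entropy at most $H^2(\cT+1)/2A$. For $J>0$, Jensen's inequality gives $W(J)\ge J\varphi_H-H^2/2$. Here $\varphi_H$ is any lower bound, uniform in $j$ and $\Lambda$, on the shifted mean of $\int_j^{j+1}\Phi_B(x)$. We show that one can take $\varphi_H\to\infty$.

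Use Step 2 on $[0,1]$ with $h=0$, so that $E\le C(H^{1/n}+M^4)$. On the event $M\le M_0$, integrate Eq.~(\ref{w}) and apply Eqs.~(\ref{pair}) and~(\ref{down}). This gives $\int_0^1f(w)=H+O(H^{1-1/2n})$, and hence $\|w\|_n\ge H^{1/n}/C$ for large $H$. Since $\|w\|_{n+1}\le CH^{1/n}$, interpolation gives $\|w\|_2\ge H^{1/n}/C$ on this event. For every realization, $\int_0^1\Phi_B(x)\ge c_*\|w\|_2^2-CM^2E^{3/2}$. We may therefore take $\varphi_H=H^{2/n}/C-CH^{3/2n}$, which diverges as required.

Pointwise convergence of finite convex functions implies epigraphical convergence of their Legendre transforms, and hence locally uniform convergence in the interior of the limiting domain (Theorems 7.17 and 11.34 of Ref.~\cite{RW}). This proves (iii). Finally, the flow leaves $f_B$ and $\Phi_B$ unchanged, and therefore each $W_\Lambda$. This proves (iv).

\begin{thebibliography}{99}
\bibitem{HMPV} D. Hochberg, C. Molina-Par\'is, J. P\'erez-Mercader, and M. Visser, Phys. Rev. E \textbf{60}, 6343 (1999).
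\bibitem{HZ} D. Hochberg and M.-P. Zorzano, arXiv:cond-mat/0510034.
\bibitem{CD} F. Cooper and J. F. Dawson, arXiv:1410.8086.
\bibitem{GHP} J.-S. Gagnon, D. Hochberg, and J. P\'erez-Mercader, \emph{Renormalization of stochastic differential equations with multiplicative noise using effective potential methods}, arXiv:2011.12943.
\bibitem{Coleman} S. Coleman, Phys. Rev. D \textbf{11}, 2088 (1975).
\bibitem{DPD} G. Da Prato and A. Debussche, Ann. Probab. \textbf{31}, 1900 (2003).
\bibitem{MW} J.-C. Mourrat and H. Weber, Ann. Probab. \textbf{45}, 2398 (2017); Commun. Math. Phys. \textbf{356}, 673 (2017).
\bibitem{Hairer} M. Hairer, Invent. Math. \textbf{198}, 269 (2014).
\bibitem{Hairer2} M. Hairer, \emph{Renormalisation in the presence of variance blowup}, arXiv:2401.10868.
\bibitem{GT} S. Gabriel and M. Tempelmayr, arXiv:2605.28677.
\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. \textbf{28}, 1 (1975).
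\bibitem{Touchette} H. Touchette, Physica A \textbf{504}, 5 (2018).
\bibitem{CK} T. Chiyonobu and S. Kusuoka, Probab. Theory Relat. Fields \textbf{78}, 627 (1988).
\bibitem{BS} A. Budhiraja and X. Song, arXiv:2006.07683.
\bibitem{BC} A. Budhiraja and S. Cerrai, arXiv:2607.17255.
\bibitem{MSR} P. C. Martin, E. D. Siggia, and H. A. Rose, Phys. Rev. A \textbf{8}, 423 (1973); H. K. Janssen, Z. Phys. B \textbf{23}, 377 (1976).
\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed. (Springer, 1998), Theorem 2.3.6.
\bibitem{FO} P. Friz and H. Oberhauser, Proc. Amer. Math. Soc. \textbf{138}, 3679 (2010).
\bibitem{FV} P. K. Friz and N. B. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths} (Cambridge University Press, 2010).
\bibitem{Borell} C. Borell, Invent. Math. \textbf{30}, 207 (1975).
\bibitem{CDP} W.-K. Chen, N. Dafnis, and G. Paouris, Adv. Math. \textbf{280}, 643 (2015), arXiv:1306.2410.
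\bibitem{RW} R. T. Rockafellar and R. J.-B. Wets, \emph{Variational Analysis} (Springer, 1998).
\end{thebibliography}

\end{document}
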